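# THE CATEGORIFICATION PROBLEM FOR FIAT 2-CATEGORIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of deciding whether given combinatorial data come from a fiat 2-category. When the multiplicities in the products of 1-cells are prescribed, the problem is decidable, but it contains the representability problem for all matroids. When only the summands of these products are prescribed, it is undecidable.

As an application, we determine exactly which sets of characteristics occur as those in which a given based ring can be categorified.

&nbsp;

Every finite quiver is the Gabriel quiver of an algebra. For 2-categories the corresponding inverse problem is much less clear. A finitary 2-category has three combinatorial invariants, each coarser than the last:

1. Its *bound Gabriel 2-quiver*, introduced by Xantcha [20].
2. Its *table*, which records the multiplicity of each indecomposable 1-cell in each product. This is the Grothendieck ring with its natural basis.
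3. Its *multisemigroup*, which records only which multiplicities are non-zero. It determines the cell structure; see [12] and [7].

The categorification problem asks which data of these kinds occur. It is of most interest for *fiat* 2-categories, in which 1-cells have adjoints.

In the semisimple case, a table determines the dimensions of all spaces of 2-cells. Categorifying it means solving the finitely many pentagon equations, and over $\mathbf C$ only finitely many fusion categories result (Ocneanu rigidity, [2]). Tubbenhauer [19, Section 8I] asks about the classification of fiat categories with a given Grothendieck ring. Here the table does not bound the spaces of 2-cells. There is a well-developed theory of a single two-sided cell, which relates it to finite tensor categories; see [13], [18] and [1]. The obstructions found below come instead from the way different cells fit together.

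Our first result is positive.

**Theorem 5.** *There is an algorithm which, given a table or a bound 2-quiver, computes the set of characteristics in which it has a finitary, a weakly fiat, or a fiat categorification.*

To each matroid $M$ we then attach an explicit commutative table $T_1(M)$, with multisemigroup $\Sigma(M)$. Let $\mathbf K$ be an algebraically closed field.

**Theorem 13.** *The table $T_1(M)$ has a fiat categorification over $\mathbf K$ if and only if $M$ is representable over $\mathbf K$. The multisemigroup $\Sigma(M)$ has one if and only if $M$ is multilinear over $\mathbf K$.*

Together with a theorem of Kühne and Yashfe [8], this gives our principal conclusion.

**Theorem 15.** *No algorithm decides whether a finite multisemigroup is that of a fiat 2-category over $\mathbf K$.*

The main step, taken in Sections 5 and 6, is to extract an arrangement of subspaces from an arbitrary weakly fiat 2-category of which only the multisemigroup is known.

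Our examples are not semisimple. They say nothing about the same problems for fusion categories, such as Ostrik's question on rank-finiteness [15].

## 0. Matroids

The field $\mathbf K$ is algebraically closed throughout. For matroids we follow [16]. We assume they have positive rank and no loops, which is harmless for questions of representability.

Let $M$ be a matroid on the finite set $E$. Flats are denoted by $S,T,\dots$, and $S\vee T$ is the closure of $S\cup T$. Put
$$\delta(S,T)=\operatorname{rk}S+\operatorname{rk}T-\operatorname{rk}(S\vee T).$$
Two flats are **skew** if $\delta(S,T)=0$. Every flat $S$ has a **complement**, that is, a flat $S'$ skew to $S$ with $S\vee S'=E$. To find one, extend a basis of $S$ to a basis of $E$ and take the closure of the new elements.

**Definition 1.** A **$c$-arrangement** for $M$ is a family of subspaces $U_e$ ($e\in E$) of a $\mathbf K$-vector space such that
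$$\dim\sum_{e\in D}U_e=c\cdot\operatorname{rk}D\qquad\text{for all }D\subseteq E.$$
The matroid is **representable** over $\mathbf K$ if it has a 1-arrangement, and **multilinear** over $\mathbf K$ if it has a $c$-arrangement for some $c\ge1$.

**Lemma 2.** *Suppose given a finite-dimensional subspace $U_S$ of a vector space for each flat $S$. Suppose that $U_S\neq0$ when $\operatorname{rk}S=1$, and that*
$$U_{S\vee T}=U_S\oplus U_T\qquad\text{for skew }S,T.$$
*Then $M$ is multilinear. If $\dim U_S=1$ whenever $\operatorname{rk}S=1$, then $M$ is representable.*

*Proof.* Let $U_e$ be the space attached to the closure of $e$, and let $c_e$ be its dimension. If $B$ is a basis of a flat $S$, induction gives $U_S=\bigoplus_{e\in B}U_e$. Every element of $S$ lies in a basis of $S$, so $U_e\subseteq U_S$ for $e\in S$. Hence
$$\dim\sum_{e\in D}U_e=\sum_{e\in B}c_e$$
for any $D\subseteq E$ and any basis $B$ of $D$. This proves the second assertion.

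If $e$ and $f$ lie in a circuit $D$, both $D\setminus e$ and $D\setminus f$ are bases of $D$, so $c_e=c_f$. Each connected component of $M$ is therefore multilinear. Replace the arrangements of the components by direct powers with a common $c$, and take their direct sum. ∎

We shall quote two results.

**(A)** (Kühne and Yashfe [8].) For any fixed field, no algorithm decides whether a given matroid is multilinear over that field.

**(B)** (Rado, Vámos, Reid and Kahn; see [6] and [16, Section 6.8].) Call a subset of $\{0,2,3,5,\dots\}$ **constructible** if it is finite and omits $0$, or is cofinite and contains $0$. A set is constructible if and only if it is the set of characteristics in which some matroid is representable.

## 1. Tables and Multisemigroups

We use the notation of [20]: 1-cells are $F,G,H,\dots$, identity 1-cells are $I$, and identity 2-cells are $\iota_F$. The space of 2-cells from $F$ to $G$ in $C$ is $C(F,G)$, and $\operatorname{Rad}C$ is the vertical Jacobson radical.

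A $\mathbf K$-linear 2-category is **finitary** if:

- it has finitely many 0-cells;
- its categories of 1-cells are additive and idempotent complete, with finitely many indecomposables up to isomorphism;
- its spaces of 2-cells are finite-dimensional;
- its identity 1-cells are indecomposable.

It is **weakly fiat** if, in addition, every 1-cell $F$ has a left adjoint $F^\vee$ and a right adjoint $F^\star$. It is **fiat** if there are moreover isomorphisms $F\cong F^{\star\star}$, natural and compatible with composition. We replace bicategories by bi-equivalent 2-categories without comment [9].

**Definition 3.** A **table** is a finite quiver, with a distinguished loop $I$ at each vertex, and with an associative rule
$$FG=\bigoplus_H H^{\oplus N_{FG}^H},\qquad N_{FG}^H\in\mathbf N,$$
for multiplying composable edges. The sum runs over edges with the source and target of $FG$, and the distinguished loops are identities.

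The **multisemigroup** of a table is its set of edges, with the operation $F*G=\{H\mid N_{FG}^H\ne0\}$.

The 0-cells and the isomorphism classes of indecomposable 1-cells of a finitary 2-category form a table. Adding $\dim(\operatorname{Rad}C/\operatorname{Rad}^2C)(F,G)$ 2-edges from $F$ to $G$ gives its bound Gabriel 2-quiver. Unlike [20], we do not identify equivalent 0-cells. Tables are also studied, under another name, in [3].

A **categorification** of a bound 2-quiver, a table or a multisemigroup is a finitary 2-category whose corresponding invariant is isomorphic to it.

## 2. Bounded Models

A categorification may be arbitrarily large, but it always has a small quotient. The construction resembles the passage to a $\mathcal J$-simple quotient in [12].

**Theorem 4.** *Let $C$ be finitary.*

1. *It has a finitary quotient with the same table, whose spaces of 2-cells have dimension at most a number computable from the table.*
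2. *The same holds with the bound Gabriel 2-quiver in place of the table.*

*These quotients are weakly fiat, or fiat, if $C$ is.*

*Proof.* Put $k=1$ in the first case and $k=2$ in the second. Let $N(F,G)$ be the kernel of the map
$$C(F,G)\to\bigoplus_{H,H'}\frac{C}{\operatorname{Rad}^kC}(HFH',HGH'),\qquad\alpha\mapsto(\iota_H\alpha\iota_{H'}),$$
where $H$ and $H'$ run over the indecomposable 1-cells for which the products are defined.

Since $\operatorname{Rad}^kC$ is a vertical ideal, so is $N$. If $\alpha\in N$, additivity gives $\iota_H\alpha\iota_{H'}\in\operatorname{Rad}^kC$ for arbitrary 1-cells $H,H'$. Hence $N$ is also a horizontal ideal. Taking identities for $H$ and $H'$ shows that $N\subseteq\operatorname{Rad}^kC$.

It follows that indecomposable 1-cells remain indecomposable and pairwise non-isomorphic in $C/N$. For $k=2$, the spaces $\operatorname{Rad}/\operatorname{Rad}^2$ are unchanged as well. Adjunctions and the isomorphisms $F\cong F^{\star\star}$ pass to the quotient.

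Finally, $(C/N)(F,G)$ embeds in the direct sum above. For indecomposable $F$ and $G$, the dimension of that sum is determined by the table if $k=1$, and by the table and the 2-edges if $k=2$. ∎

**Theorem 5.** *Whether a table or a bound 2-quiver has a finitary categorification over $\mathbf K$ depends only on the characteristic of $\mathbf K$. The set of characteristics in which it has one is constructible, and can be computed by an algorithm. The same holds for weakly fiat and for fiat categorifications.*

*Proof.* By Theorem 4, we need only consider a computable finite list of possibilities for the dimensions of the spaces $C(F,G)$, with $F$ and $G$ edges. Fix one of them.

Take formal direct sums of edges as 1-cells, and matrices as 2-cells. A linear bicategory with the given table is then specified by finitely many scalars: the structure constants of vertical and horizontal composition, and the entries of the associators, the unitors and their inverses. By additivity, the axioms need only be imposed on edges. They are finitely many polynomial equations over $\mathbf Z$.

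We take $\iota_F$ as the first basis vector of $C(F,F)$, and require all the other basis vectors of all the spaces together to span a nilpotent vertical ideal. These are again finitely many polynomial equations. They can be met in suitable bases exactly when the edges are indecomposable and pairwise non-isomorphic.

Prescribed numbers of 2-edges are rank conditions on the structure constants. The existence of adjoints is expressed by choosing adjoint edges and adding unknowns for units and counits, subject to the triangle identities. The isomorphisms $F\cong F^{\star\star}$ are treated in the same way.

Thus the existence of a categorification is expressed by an explicit sentence in the language of fields. By effective quantifier elimination for algebraically closed fields [10, Section 3.2], we can compute an equivalent Boolean combination of finitely many statements "$p=0$", with $p$ prime. ∎

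## 3. The Tables of a Matroid

**Definition 6.** Let $M$ be a matroid and $c\geq1$. The table $T_c(M)$ has one vertex and two edges $F_S$ and $\Pi F_S$ for each flat $S$. We write $I=F_\emptyset$ and $\Pi=\Pi F_\emptyset$. The edge $\Pi$ is central with $\Pi^2=I$, and
$$F_SF_T=(I\oplus\Pi)^{c\,\delta(S,T)}F_{S\vee T}.$$

The rule is associative, since both bracketings of $F_RF_SF_T$ produce the exponent
$$c\,\bigl(\operatorname{rk}R+\operatorname{rk}S+\operatorname{rk}T-\operatorname{rk}(R\vee S\vee T)\bigr).$$
Setting $\Pi=-1$ in the corresponding ring gives the graded Möbius algebra of $M$, as used in [4].

The multisemigroup of $T_c(M)$ does not depend on $c$, and we call it $\Sigma(M)$. Its operation is
$$\Pi^iF_S*\Pi^jF_T=\begin{cases}\{\Pi^{i+j}F_{S\vee T}\}&\text{if $S$ and $T$ are skew,}\\ \{F_{S\vee T},\ \Pi F_{S\vee T}\}&\text{otherwise.}\end{cases}$$
We say that $F_S$ and $\Pi F_S$ **belong** to the flat $S$.

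## 4. Exterior Algebras

**Theorem 7.** *A $c$-arrangement for $M$ gives rise to a fiat categorification of $T_c(M)$.*

*Proof.* Put $U_S=\sum_{e\in S}U_e$ and $V=U_E^*$. Comparing dimensions, we find that
$$U_S+U_T=U_{S\vee T},\qquad\dim(U_S\cap U_T)=c\,\delta(S,T),$$
and that distinct flats give distinct subspaces.

Consider the category of finite-dimensional $\mathbf Z/2$-graded modules over the exterior algebra $\Lambda V$, with $V$ odd and with degree-preserving maps. Let $v\in V$ act on a tensor product by
$$v(x\otimes y)=vx\otimes y+(-1)^{|x|}x\otimes vy.$$
In any characteristic, this is a rigid symmetric monoidal category. Let $\Pi$ be the trivial module placed in odd degree.

Let $F_S=\Lambda U_S$, with $V$ acting by contraction. The socle of $F_S$ consists of the scalars, so $F_S$ is indecomposable. The elements of $V$ annihilating it form the subspace $U_S^\perp$. The modules $\Pi^iF_S$ are therefore pairwise non-isomorphic, being distinguished by their annihilators and the parity of their socles.

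We have $F_S\otimes F_T\cong\Lambda(U_S\oplus U_T)$, where $V$ acts by contraction through the sum map $\sigma\colon U_S\oplus U_T\to U_{S\vee T}$. A splitting of $\sigma$ gives
$$F_S\otimes F_T\cong\Lambda(\operatorname{Ker}\sigma)\otimes F_{S\vee T}.$$
Now $V$ annihilates $\Lambda(\operatorname{Ker}\sigma)$, and $\dim\operatorname{Ker}\sigma=c\,\delta(S,T)$. This is the rule of Definition 6.

Let $n=\dim U_S$. Multiplication followed by projection onto $\Lambda^nU_S$ is a non-degenerate pairing of modules $F_S\otimes F_S\to\Pi^n$. So the dual of $F_S$ is $\Pi^nF_S$.

The direct sums of the modules $\Pi^iF_S$ thus form a rigid symmetric monoidal category. Regarded as a 2-category with one 0-cell, it is fiat and has table $T_c(M)$. ∎

## 5. Quotient Algebras

In this section and the next, $C$ is an arbitrary weakly fiat 2-category with multisemigroup $\Sigma(M)$. Nothing is assumed about multiplicities. Any two 1-cells are composable, so there is one 0-cell.

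Let $\mathcal P$ be a full subcategory of 1-cells, closed under sums, summands and left multiplication by all 1-cells. A **$\mathcal P$-module** is a contravariant linear functor from $\mathcal P$ to finite-dimensional vector spaces. Each indecomposable $G\in\mathcal P$ gives an indecomposable projective module $P_G=C(-,G)$, with simple top $L_G$.

A 1-cell $F$ acts on modules by
$$(FZ)(G)=Z(F^\vee G).$$
This action is exact, respects composition, direct sums and adjunctions, and satisfies $FP_G\cong P_{FG}$. It is the abelianisation used in [11].

**Lemma 8.** *The adjoints of an indecomposable 1-cell belong to the same flat as that 1-cell. Moreover, $\Pi^2\cong I$.*

*Proof.* Let $F$ belong to $S$. An adjoint $G$ of $F$ is indecomposable; say it belongs to $T$. By the triangle identities, $F$ is a summand of $FGF$ and $G$ is a summand of $GFG$. Hence $S=S\vee T=T$. In particular, $\Pi^\vee\cong\Pi$.

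We know that $\Pi^2\cong I^{\oplus a}$ for some $a\geq1$. Let $\mathcal P$ consist of all 1-cells. For indecomposable $G$, the dimension of $(\Pi L_\Pi)(G)$ is the multiplicity of $\Pi$ in $\Pi G$. This is $1$ for $G=I$ and $0$ otherwise, so $\Pi L_\Pi\cong L_I$. Then $L_\Pi^{\oplus a}\cong\Pi L_I$ is a quotient of $\Pi P_I\cong P_\Pi$, and so $a=1$. ∎

Thus multiplication by $\Pi$, on either side, interchanges the two 1-cells belonging to a flat. For the moment, $F_S$ denotes either one.

From now on, $\mathcal P$ consists of the direct sums of copies of $F_E$ and $\Pi F_E$. Its modules are the left modules over a basic algebra $A$ with two primitive idempotents $e_+,e_-$. The corresponding simple modules $L_+,L_-$ are interchanged by $\Pi$.

No $F_S$ annihilates a non-zero module, since $F_S^\vee(F_E\oplus\Pi F_E)$ contains both $F_E$ and $\Pi F_E$.

Next, *the modules $F_EL_\pm$ have simple top*. The argument is that used by Mazorchuk and Miemietz [11] to construct Duflo involutions. Let $Z$ be the restriction of $C(-,I)$ to $\mathcal P$. By adjunction, $F_EZ\cong P_{F_E}$. So $Z\neq0$, and if $L$ is a simple quotient of $Z$, then $F_EL$ is a non-zero quotient of $P_{F_E}$. Applying $\Pi$ gives the claim for the other simple module.

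Write
$$h(Y,Z)=\dim\operatorname{Hom}_A(Y,Z\oplus\Pi Z).$$
Then $h(Z,L_+)$ is the length of the top of $Z$, and $h(L_+,Z)$ is the length of its socle. By Lemma 8,
$$h(F_SY,Z)=h(Y,F_SZ).$$

Let $\ell_S$ be the length of $F_SL_+$. Its top and socle have the same length, which we call $t_S$. By exactness, $F_S$ multiplies the length of every module by $\ell_S$. Comparing lengths in $F_S^2L_+$ gives
$$F_S^2\cong F_S^{\oplus a}\oplus(\Pi F_S)^{\oplus b},\qquad a+b=\ell_S.\tag{1}$$

Put
$$N_S=F_S(L_+\oplus L_-),\qquad J_S=\operatorname{Ann}_AN_S,\qquad A_S=A/J_S,\qquad Q_S^\pm=A_Se_\pm.$$
Both simple modules occur in $N_S$, so $J_S\subseteq\operatorname{Rad}A$.

**Lemma 9.** *The algebra $A_S$ is self-injective, and $N_S\cong A_S^{\oplus t_S}$. The module $F_SL_+$ is isomorphic to $(Q_S^+)^{\oplus t_S}$ or to $(Q_S^-)^{\oplus t_S}$. If $S\subseteq T$, then $J_T\subseteq J_S$.*

*Proof.* Write $t=t_S$ and $\ell=\ell_S$. The top of $N_S$ is $(L_+\oplus L_-)^{\oplus t}$, so there is a surjection $\pi\colon A_S^{\oplus t}\to N_S$. By (1),
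$$\dim\operatorname{End}N_S=2h(L_+,F_S^2L_+)=2\ell t=\dim\operatorname{Hom}(A_S^{\oplus t},N_S).$$
Hence every map $A_S^{\oplus t}\to N_S$ factors through $\pi$. These maps have no common kernel, as $N_S$ is faithful over $A_S$. So $\pi$ is an isomorphism.

It follows that the socle of $A_S$ is $L_+\oplus L_-$. Therefore $A_S$ embeds in its linear dual, and is isomorphic to it by dimension.

The $A_S$-modules are the quotients of direct powers of $N_S$. So $\Pi$ preserves this class of modules, and interchanges $Q_S^+$ and $Q_S^-$.

Let $S'$ be a complement of $S$. Then $F_{S'}F_S$ is a direct power of one 1-cell belonging to $E$. Hence the top of $F_{S'}F_SL_+$ involves only one of the simple modules. If both $Q_S^+$ and $Q_S^-$ were summands of $F_SL_+$, then $F_{S'}F_SL_+$ would have the non-zero summands $F_{S'}Q_S^+$ and $\Pi F_{S'}Q_S^+$. Its top would involve both simple modules, a contradiction.

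Finally, let $S\subseteq T$. Applying $F_S$ to a surjection $N_T\to L_+\oplus L_-$ exhibits $N_S$ as a quotient of $F_SN_T$, which is a direct power of $N_T$. ∎

We now choose $F_S$, among the two 1-cells belonging to $S$, so that
$$F_SL_\pm\cong(Q_S^\pm)^{\oplus t_S}.$$
This choice may differ from the labelling in $\Sigma(M)$. It remains true, for skew $S$ and $T$, that $F_SF_T$ is a direct power of one 1-cell belonging to $S\vee T$.

**Lemma 10.** *For every module $Z$,*
$$\dim\operatorname{Hom}(F_SZ,L_\pm)=t_S\,[Z/J_SZ:L_\pm],\tag{2}$$
$$J_S\cdot F_SZ=F_S(J_SZ).\tag{3}$$

*Proof.* By Lemmas 8 and 9, $F_S^\star L_\pm$ is a sum of $t_S$ copies of one indecomposable injective $A_S$-module. The socle of that module is $L_\pm$, since
$$\operatorname{Hom}(L_\pm,F_S^\star L_\pm)\cong\operatorname{Hom}(F_SL_\pm,L_\pm)\ne0.$$
Now (2) follows by adjunction.

Let $|Z|_S$ be the length of $Z/J_SZ$. By (2), $t_S|Z|_S=h(F_SZ,L_+)$. So (1) gives $|F_SZ|_S=\ell_S|Z|_S$.

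Applied to $Z/J_SZ$, this equality shows that $J_S$ annihilates $F_S(Z/J_SZ)$. Hence $J_S\cdot F_SZ\subseteq F_S(J_SZ)$. Both submodules have colength $\ell_S|Z|_S$ in $F_SZ$, so they are equal. ∎

## 6. Odd Generators

Call a module **even** if all its composition factors are $L_+$, and **odd** if they are all $L_-$. Let $B$ be the local algebra $e_-Ae_-$, and define
$$W(Z)=e_-Z/(\operatorname{Rad}B)e_-Z,\qquad w(Z)=\dim W(Z),\qquad w_S=w(Q_S^+).$$
The functor $W$ is right exact, so $w$ is subadditive on short exact sequences. Also $w(Ae_-)=1$. Consequently, if $Z$ has odd top, then $w(Z)$ is at most the length of that top.

**Lemma 11.** *If $Y$ is even, then $w(F_SY)\le t_S\,w_S\,|Y|_S$.*

*Proof.* Put $Z=F_SY$. By (3), $Z/J_SZ\cong F_S(Y/J_SY)$, and this module is filtered by $t_S|Y|_S$ copies of $Q_S^+$. So it suffices to prove that $W(Z)=W(Z/J_SZ)$. Equivalently, every $B$-submodule $H\subset e_-Z$ of codimension one should contain $e_-J_SZ$.

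Given $H$, put
$$Z'=\{z\in Z\mid e_-Az\subseteq H\},\qquad Q=Z/Z'.$$
Then $Z'$ is the largest submodule with $e_-Z'\subseteq H$, and $e_-Z'=H$. So $e_-Q$ is one-dimensional and lies in every non-zero submodule of $Q$. We must show that $J_SQ=0$.

Suppose not. Then $Q/J_SQ$ is even, and $F_SQ$ has even top by (2). By (1), there is a surjection
$$(F_SY)^{\oplus a}\oplus(\Pi F_SY)^{\oplus b}\to F_SQ.$$
The second summand has odd top, again by (2). Hence the first summand alone maps onto $F_SQ$.

Multiply by $J_S^k$ and use (3). This gives surjections
$$F_S(J_S^kY)^{\oplus a}\to F_S(J_S^kQ)\qquad(k\ge0).$$
Since $J_S^kY$ is even, the module on the left has even top. So does the module on the right, and (2) shows that $J_S^kQ/J_S^{k+1}Q$ is even for every $k$. As $J_S$ is nilpotent, $Q$ is even. This contradicts $e_-Q\neq0$. ∎

The surjection $Ae_+\to Q_S^+$ identifies
$$U_S=W(Q_S^+)^*$$
with a subspace of $W(Ae_+)^*$. It consists of the linear forms on $e_-Ae_+$ which vanish on $(\operatorname{Rad}B)e_-Ae_+$ and on $e_-J_Se_+$.

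**Theorem 12.** *If $S$ and $T$ are skew, then $U_{S\vee T}=U_S\oplus U_T$. If $S\ne\emptyset$, then $U_S\ne0$. If, in addition, $F_S^2$ has exactly two indecomposable summands counted with multiplicity, then $\dim U_S=1$.*

*Proof.* Let $S$ and $T$ be skew, and put
$$D^\pm=Q_T^\pm/J_SQ_T^\pm=Ae_\pm/(J_S+J_T)e_\pm.$$
These two modules are interchanged by $\Pi$. Let $d$ be their common length.

The module $F_SQ_T^+$ is a summand of $F_SF_TL_+$. By Lemma 9, it is a direct power of $Q_{S\vee T}^+$ or of $Q_{S\vee T}^-$, so its top involves only one simple module. By (2), that top consists of $t_S$ copies of each composition factor of $D^+$, and $L_+$ is among these. Therefore $D^+$ is even, $D^-$ is odd, and
$$F_SQ_T^+\cong(Q_{S\vee T}^+)^{\oplus t_Sd}.\tag{4}$$

Since $D^+$ is even, $e_-Ae_+=e_-J_Se_++e_-J_Te_+$. Hence $U_S\cap U_T=0$. Both subspaces lie in $U_{S\vee T}$, by Lemma 9. It remains to prove that $w_{S\vee T}\le w_S+w_T$.

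Let $R\subseteq Q_T^+$ be the submodule generated by $e_-Q_T^+$, and let $Y=Q_T^+/R$. Then $Y$ is even and $|Y|_S\le d$. Lemma 11 gives
$$w(F_SY)\le t_Sd\,w_S.$$

The module $R$ is generated by $w_T$ elements of $e_-R$, and is annihilated by $J_T$. So $R/J_SR$ is a quotient of $(D^-)^{\oplus w_T}$. By (2), $F_SR$ has odd top, of length at most $t_Sd\,w_T$. Hence
$$w(F_SR)\le t_Sd\,w_T.$$

Now apply $w$ to the exact sequence $0\to F_SR\to F_SQ_T^+\to F_SY\to0$. By (4),
$$t_Sd\,w_{S\vee T}\le t_Sd\,(w_S+w_T),$$
which proves the first assertion.

Let $S\ne\emptyset$. Then $S$ is not skew to itself, so $F_S^2$ contains $\Pi F_S$. If $F_SL_+$ were even, then $F_S^2L_+$ would be even by exactness, although it contains the non-zero odd module $\Pi F_SL_+$. So $e_-Q_S^+\ne0$, and $w_S\ge1$ by Nakayama's Lemma.

Under the last hypothesis, $\ell_S=2$ by (1). Then $Q_S^+$ has length two and top $L_+$, so $w_S=1$. ∎

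*Remark.* The arrangement $(U_S)$ was built from the action of $C$ on $\mathcal P$. The only choice was the naming of $L_+$ and $L_-$, and $\Pi$ interchanges the two choices. Hence bi-equivalent 2-categories give isomorphic arrangements, up to an automorphism of the lattice of flats.

For the 2-category of Theorem 7, the $A$-modules are the graded $\Lambda V$-modules. There $W(Ae_+)=V$ and $W(Q_S^+)=V/U_S^\perp$, so we recover the original arrangement.

## 7. Universality and Undecidability

**Theorem 13.** *Let $M$ be a matroid.*

1. *The table $T_1(M)$ has a fiat categorification over $\mathbf K$ if and only if $M$ is representable over $\mathbf K$.*
2. *The multisemigroup $\Sigma(M)$ has a fiat categorification over $\mathbf K$ if and only if $M$ is multilinear over $\mathbf K$.*

*Both statements also hold for weakly fiat categorifications.*

*Proof.* An arrangement gives a fiat categorification by Theorem 7.

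Conversely, a weakly fiat categorification of $\Sigma(M)$ gives subspaces satisfying the hypotheses of Lemma 2, by Theorem 12. If its table is $T_1(M)$, then $F_S^2\cong F_S\oplus\Pi F_S$ for each flat of rank one. The corresponding subspaces are then lines. ∎

**Corollary 14.** *A set of characteristics is the set in which some table has a fiat categorification if and only if it is constructible. The table may be chosen commutative, with one vertex.*

*Proof.* Combine Theorems 5 and 13 with (B). ∎

**Theorem 15.** *Fix $\mathbf K$. No algorithm decides whether a finite commutative multisemigroup has a fiat categorification over $\mathbf K$. The same holds for weakly fiat categorifications.*

*Proof.* The multisemigroup $\Sigma(M)$ can be computed from $M$. By Theorem 13, such an algorithm would decide whether $M$ is multilinear over $\mathbf K$, contrary to (A). ∎

**Corollary 16.** *There is no computable function $b$ such that every $n$-element multisemigroup with a fiat categorification over $\mathbf K$ has one with all multiplicities at most $b(n)$.*

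*Proof.* Otherwise we could list the finitely many tables with a given multisemigroup and with multiplicities at most $b(n)$, and test each by Theorem 5. This would contradict Theorem 15. ∎

## 8. Examples

**Example 17.** Let $M$ consist of one point, and write $P=F_E$ and $Q=\Pi F_E$. In $T_1(M)$,
$$P^2=PQ=QP=Q^2=P\oplus Q,$$
and in the categorification of Theorem 7 we have $P^\star\cong Q$. These are the binding relations with which Xantcha [20] produced a Duflo involution that is not self-adjoint. His table is obtained from ours by omitting the edge $\Pi$.

**Example 18.** Let $M$ consist of four points on a line. It has six flats, so $T_1(M)$ has twelve edges. Its 1-arrangements are classified by a cross-ratio $\lambda\in\mathbf K\setminus\{0,1\}$. By the remark following Theorem 12, at most six values of $\lambda$ give any one bi-equivalence class. So this table has infinitely many fiat categorifications.

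In general, a classification of the fiat categorifications of $T_1(M)$ would include one of the representations of $M$. The universality of these realisation spaces is the subject of Mnëv's theorem [14].

**Example 19.** The Fano plane has sixteen flats and is representable only in characteristic $2$. It gives a commutative table with 32 edges which has a fiat categorification in characteristic $2$, and no weakly fiat categorification in any other characteristic.

**Example 20.** The non-Pappus matroid is not representable over any field, but has a 2-arrangement in characteristic $3$ [17]. In that characteristic, $T_2(M)$ has a fiat categorification and $T_1(M)$ has none, although their multisemigroups agree.

The Vámos matroid violates Ingleton's inequality for subspaces [5], and so is not multilinear. Its multisemigroup supports the infinitely many tables $T_c(M)$, but is not that of any weakly fiat 2-category.

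**Example 21.** Categorifiability cannot be tested on a bounded number of 1-cells at a time. For each $n\geq1$, we construct a table with no weakly fiat categorification over $\mathbf C$, in which any $n$ edges lie in a subtable with a fiat categorification over $\mathbf C$.

There are finitely many matroids on at most $3n$ points. By (B), there is a prime $p$ such that each of them which is representable in characteristic $p$ is representable over $\mathbf C$. Let $M$ be the projective plane over $\mathbf F_p$. It is representable only in characteristic $p$, so $T_1(M)$ has no weakly fiat categorification over $\mathbf C$.

Given $n$ edges, choose a non-empty set $D$ of at most $3n$ points containing a basis of each of their flats. The flats spanned by subsets of $D$ give a subtable isomorphic to $T_1(M|D)$. This has a fiat categorification over $\mathbf C$, by Theorem 7.
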